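\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0pt}{20pt}{6pt}{\large\bfseries}}
\makeatother
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Se}{\Sigma_{\e_q}}
\newcommand{\pg}{\psi_{\gamma}}
\newcommand{\Og}{\mathcal{O}_{\psi_{\gamma}}}

\begin{document}
\title[The exponential functional of one-sided L\'evy processes]
{{\small Probability Theory}\\ \vspace{1cm}
An elementary proof of Patie's formula for the exponential functional of one-sided L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Patie expressed as a power series the law of the exponential functional of a possibly killed spectrally negative L\'evy process with unbounded variation. We give a short proof of his theorem, based on the strong Markov property, optional stopping and a telescoping sum. The Geman--Yor type formula for Asian options follows by integration.

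\vspace{0.5cm}

\noindent\textsc{R\'esum\'e.} \textbf{Une preuve \'el\'ementaire de la formule de Patie.} Patie a exprim\'e par une s\'erie enti\`ere la loi de la fonctionnelle exponentielle d'un processus de L\'evy sans sauts positifs, \`a variation infinie et \'eventuellement tu\'e. Nous en donnons une preuve courte, fond\'ee sur la propri\'et\'e de Markov forte, le th\'eor\`eme d'arr\^et et une somme t\'elescopique. La formule de type Geman--Yor pour les options asiatiques s'en d\'eduit par int\'egration.
\end{abstract}

\maketitle

\section*{Version fran\c{c}aise abr\'eg\'ee}
Consid\'erons un processus de L\'evy $\xi$ sans sauts positifs et \`a variation infinie, un temps exponentiel ind\'ependant $\e_q$, et posons $\Sigma_r=\int_0^re^{\xi_u}du$. Sous l'hypoth\`ese \textbf{H} ci-dessous, le th\'eor\`eme de Patie \cite{P09} affirme que la queue de la loi de $\Se$ est proportionnelle \`a une s\'erie explicite $f$. Pour le d\'emontrer, nous fixons $0<t<x$, avec $x$ convenablement choisi, et notons $\tau$ l'instant o\`u le processus $e^{-\xi_r}(x-\Sigma_r)$ atteint le niveau $t$. La propri\'et\'e de Markov forte donne $\P(\Se>x)=\P(\tau<\e_q)\P(\Se>t)$. Le th\'eor\`eme d'arr\^et, appliqu\'e aux martingales exponentielles de $\xi$, donne $f(x)=\P(\tau<\e_q)f(t)$. Les deux fonctions sont donc proportionnelles, et l'on identifie la constante en faisant tendre $t$ vers $0$.

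\section{Introduction}
Consider a L\'evy process $\xi=(\xi_r)_{r\geq0}$ issued from $0$ and without positive jumps. Its Laplace exponent $\psi$ is defined by $\E[e^{u\xi_r}]=e^{r\psi(u)}$, $u\geq0$. It is finite, continuous and convex, with $\psi(0)=0$ and $\psi'(0^+)=\E[\xi_1]\in[-\infty,\infty)$. The paths of $\xi$ have unbounded variation exactly when
\begin{equation}\label{eq:uv}
\lim_{u\to\infty}\frac{\psi(u)}{u}=+\infty,
\end{equation}
see \cite[Chapter VII]{B96}. Given $q\geq0$, let $\e_q$ be an exponential time of rate $q$, independent of $\xi$, with $\e_0=\infty$. We are concerned with the law of $\Se$, where
\[
\Sigma_r=\int_0^re^{\xi_u}du,\qquad 0\leq r\leq\infty.
\]
The surveys \cite{BY05} and \cite{MS25} describe the many uses of this variable. Our standing assumption is that of Patie \cite{P09}.

\vspace{0.2cm}
\noindent\textbf{H}: $\psi$ satisfies \eqref{eq:uv} and, if $q=0$, then $\E[\xi_1]\in[-\infty,0)$.
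\vspace{0.2cm}

Under \textbf{H}, a power series for the law of $\Se$ was announced in \cite{P09}. We know of two routes to it. The original one \cite{P12} passes to a self-similar Markov process by Lamperti's transformation and builds on the invariant functions of \cite{P08,P09b}. It also needs a change of measure, the entrance of the self-similar process from $0$, and a study of the zeros of the series in a complex parameter. The second route writes $\Se$, in law, as the exponential functional of the descending ladder height process divided by an independent gamma variable, and then expands the resulting integral. This factorization is due to Pardo, Patie and Savov \cite{PPS12} and, with killing or infinite mean, to Patie and Savov \cite{PS12}. It was later obtained from Bernstein-gamma functions in \cite{PS18} and from a renewal equation by Arista and Rivero \cite{AR23}. Each of these derivations relies on the Wiener--Hopf factorization. These works also treat processes outside \textbf{H}, which we do not.

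The proof below needs no earlier result on exponential functionals, no fluctuation theory, no integral transform and no stochastic calculus. Besides the facts recalled above, it uses only the strong Markov property, the law of large numbers, and optional stopping at bounded times for the martingales $e^{u\xi_r-r\psi(u)}$. Section 2 contains the theorem and its complete proof. Section 3 deduces the price of Asian options, and Section 4 works out the Brownian case.

\section{Main result}
By convexity and \textbf{H}, the equation $\psi(u)=q$ has a unique positive root $\gamma$, and
\[
\pg(u)=\psi(u+\gamma)-q
\]
vanishes at $0$ and is positive on $(0,\infty)$. For $\kappa>0$, put $(\kappa)_n=\Gamma(\kappa+n)/\Gamma(\kappa)$ and
\[
\Og(\kappa;z)=\sum_{n=0}^{\infty}\frac{(\kappa)_n}{\pg(1)\cdots\pg(n)}(-z)^n,
\]
an empty product being $1$. By \eqref{eq:uv} and the ratio test, this series converges for every $z$.

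\begin{thm}[Patie {\cite[Theorem 2.1]{P09}}]\label{thm:main}
Under \textbf{H}, there is a constant $C_\gamma\in(0,\infty)$ for which
\begin{equation}\label{eq:asym}
\Og(\gamma;t)\sim\frac{t^{-\gamma}}{C_\gamma}\quad\text{as }t\to\infty,
\end{equation}
and the tail $S(t)=\P(\Se\geq t)$ is
\begin{equation}\label{eq:tail}
S(t)=C_\gamma t^{-\gamma}\Og(\gamma;t^{-1}),\qquad t>0.
\end{equation}
Furthermore, $\Se$ has the density
\begin{equation}\label{eq:dens}
s(t)=\gamma C_\gamma t^{-\gamma-1}\Og(1+\gamma;t^{-1}),\qquad t>0.
\end{equation}
\end{thm}

\begin{proof}
Write $R(t)=\P(\Se>t)$ and
\[
f(t)=t^{-\gamma}\Og(\gamma;t^{-1})=\sum_{n=0}^\infty c_nt^{-\gamma-n},\qquad t>0,
\]
so that
\begin{equation}\label{eq:rec}
c_0=1,\qquad \pg(n+1)\,c_{n+1}=-(\gamma+n)\,c_n.
\end{equation}
Fix $x>0$ such that $f(x)>0$ and $\P(\Se=x)=0$. There are arbitrarily large such $x$, because $f(x)\sim x^{-\gamma}$ at infinity and a law has at most countably many atoms. For $0<t<x$, set
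\[
Z_r=e^{-\xi_r}(x-\Sigma_r),\qquad \tau=\inf\{r\geq0;\ Z_r\leq t\}.
\]
Then $\tau$ is a stopping time of the usual filtration $(\mathcal F_r)$ of $\xi$. The inequality $Z_r\leq t$ reads $\Sigma_r+te^{\xi_r}\geq x$, and the process on the left starts below $x$ and has no positive jumps. Hence
\begin{equation}\label{eq:creep}
Z_r>t\ \text{ for } r<\tau,\qquad Z_\tau=t\ \text{ on }\{\tau<\infty\}.
\end{equation}
We show that $R$ and $f$ satisfy the same identity.

\medskip
\noindent\emph{Step 1: $R(x)=\P(\tau<\e_q)R(t)$.}
On $\{\tau\geq\e_q\}$ we have $\Sigma_r<x$ for all $r<\e_q$, so that $\Se\leq x$. On $\{\tau<\e_q\}$, \eqref{eq:creep} gives
\[
\Se-x=e^{\xi_\tau}(\Sigma'-t),\qquad\text{where}\quad
\Sigma'=\int_0^{\e_q-\tau}e^{\xi_{\tau+r}-\xi_\tau}dr.
\]
By the strong Markov property and the lack of memory of $\e_q$, the law of $\Sigma'$ on this event is that of $\Se$. The claim follows.

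\medskip
\noindent\emph{Step 2: $f(x)=\P(\tau<\e_q)f(t)$.}
Let $L>0$ and $T=\tau\wedge L$. By \eqref{eq:creep},
\[
m_n:=\E\Big[\int_0^Te^{-qr}Z_r^{-\gamma-n}dr\Big]\leq Lt^{-\gamma-n},\qquad n\geq0.
\]
Put $p=\gamma+n$. For $r\leq T$ we have $e^{-qr}Z_r^{-p}=M_rB_r$, where
\[
M_r=e^{p\xi_r-r\psi(p)},\qquad B_r=e^{r\pg(n)}(x-\Sigma_r)^{-p}.
\]
Here $M$ is a positive martingale of mean $1$, while $B$ is adapted and absolutely continuous on $[0,T]$, with derivative $B'_r=(\pg(n)+p/Z_r)B_r\geq0$. Write $B_T=x^{-p}+\int_0^TB'_rdr$. Tonelli's theorem and the optional stopping identity $\E[M_T\,|\,\mathcal F_r]=M_{T\wedge r}$ yield
\begin{align*}
\E\big[e^{-qT}Z_T^{-\gamma-n}\big]
&=x^{-p}+\int_0^L\E[M_TB'_r;\,r<T]\,dr\\
&=x^{-p}+\int_0^L\E[M_rB'_r;\,r<T]\,dr\\
&=x^{-\gamma-n}+\pg(n)\,m_n+(\gamma+n)\,m_{n+1}.
\end{align*}
Multiply by $c_n$ and set $d_n=\pg(n)c_nm_n$. By \eqref{eq:rec},
\[
\E\big[e^{-qT}c_nZ_T^{-\gamma-n}\big]=c_nx^{-\gamma-n}+d_n-d_{n+1}.
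\]
Now $d_0=0$ and $|d_{n+1}|\leq L(\gamma+n)|c_n|t^{-\gamma-n-1}\to0$. Since $Z_T\geq t$ and $\sum_n|c_n|t^{-\gamma-n}<\infty$, we may sum over $n$ under the expectation, which gives
\begin{equation}\label{eq:stop}
\E\big[e^{-qT}f(Z_T)\big]=f(x).
\end{equation}

Let $L\to\infty$. The variable $e^{-qT}f(Z_T)$ is bounded uniformly in $L$, because $f$ is bounded on $[t,\infty)$. On $\{\tau<\infty\}$ it tends to $e^{-q\tau}f(t)$. On $\{\tau=\infty\}$ it tends to $0$ a.s. This is clear if $q>0$. If $q=0$, then $\Sigma_\infty\leq x$ on this event, so $\Sigma_\infty<x$ a.s.\ by the choice of $x$. As $\xi_L\to-\infty$ a.s., we get $Z_L\to\infty$ and $f(Z_L)\to0$. Thus \eqref{eq:stop} becomes $f(x)=\E[e^{-q\tau};\tau<\infty]f(t)$, which is the claim.

\medskip
\noindent\emph{Step 3: conclusion.}
The two steps give $R(t)f(x)=R(x)f(t)$, that is,
\[
R(t)=C_\gamma f(t)\quad\text{for }0<t<x,\qquad\text{with }C_\gamma=R(x)/f(x)\in[0,\infty).
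\]
Since $\Se>0$ a.s., $R(t)\to1$ as $t\downarrow0$. Therefore $C_\gamma>0$ and $f(0^+)=1/C_\gamma$. This is \eqref{eq:asym}, and it shows that $C_\gamma$ does not depend on $x$. As $x$ can be taken arbitrarily large, $R=C_\gamma f$ on $(0,\infty)$. In particular $R$ is continuous, so $S=R$ and \eqref{eq:tail} holds. Finally, $S$ is continuously differentiable with $S(0^+)=1$ and $S(\infty)=0$, so $\Se$ has density $-S'$. Differentiating term by term and using $(\gamma+n)(\gamma)_n=\gamma(1+\gamma)_n$, we obtain \eqref{eq:dens}.
\end{proof}

The closest earlier argument is that of \cite[Section 3.2]{P12}. Up to a time change, $1/Z$ is the Ornstein--Uhlenbeck process used there, and the identity of Step 2 is Patie's first passage formula for it. The idea of using such series in first passage problems is also found in his papers \cite{P08,P09b}. Step 1 is a classical device of ruin theory with investment, see Harrison \cite{H77} and Paulsen \cite{Pa93}. Our contribution is the direct derivation of Step 2, in the time scale of $\xi$, and its pairing with Step 1. In this form the sign of $f$ is needed only near infinity, where it is evident, so the zeros of the series never have to be located.

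\section{The Geman--Yor type formula for Asian options}
Geman and Yor \cite{GY92} priced Asian options in the Black--Scholes model by computing $\E[(\Se-K)^+]$. The following extension is stated in \cite{P09}. Under \textbf{H} it is a direct consequence of Theorem \ref{thm:main}.

\begin{thm}[Patie {\cite[Theorem 3.1]{P09}}]
Suppose that \textbf{H} holds and $q>\psi(1)$. Then $\gamma>1$ and, for every $K>0$,
\[
\E[(\Se-K)^+]=\frac{C_\gamma}{\gamma-1}K^{1-\gamma}\Og(\gamma-1;K^{-1}).
\]
\end{thm}

\begin{proof}
As $\psi\geq q$ on $[\gamma,\infty)$, we have $\gamma>1$. For $t\geq K$, the sum $\sum_n|c_n|t^{-\gamma-n}$ is at most $t^{-\gamma}\sum_n|c_n|K^{-n}$, which is integrable on $[K,\infty)$. By Fubini's theorem,
\[
\E[(\Se-K)^+]=\int_K^\infty S(t)\,dt=C_\gamma\sum_{n=0}^\infty\frac{c_n}{\gamma+n-1}K^{1-\gamma-n}.
\]
It remains to note that $(\gamma)_n/(\gamma+n-1)=(\gamma-1)_n/(\gamma-1)$.
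\end{proof}

\section{The case of Brownian motion with drift}
As a check, take $\psi(u)=2u^2+2bu$, with $b<0$ if $q=0$. Then $2\gamma=\sqrt{b^2+2q}-b$. With $\beta=b+\gamma\geq0$, we have $\pg(u)=2u(u+\beta+\gamma)$, so $\Og(\gamma;z)$ is the confluent hypergeometric function $\Phi(\gamma,\beta+\gamma+1;-z/2)$. Its integral representation \cite[Chapter 9]{L72} reads
\[
\Og(\gamma;z)=\frac{\Gamma(\beta+\gamma+1)}{\Gamma(\gamma)\Gamma(\beta+1)}\int_0^1e^{-zu/2}u^{\gamma-1}(1-u)^{\beta}du.
\]
Take $z=1/t$ and substitute $u=2tv$. Theorem \ref{thm:main} then gives
\[
C_\gamma=\frac{\Gamma(\beta+1)}{2^\gamma\,\Gamma(\beta+\gamma+1)},\qquad
S(t)=\frac1{\Gamma(\gamma)}\int_0^{1/(2t)}(1-2tv)^\beta v^{\gamma-1}e^{-v}dv.
\]
For $q>0$, this says that $2\Se$ is distributed as the ratio of a beta variable of parameters $(1,\beta)$ to an independent gamma variable of parameter $\gamma$, which is Yor's identity \cite{Y01}. For $q=0$ we have $\beta=0$, the numerator is $1$, and we recover Dufresne's identity \cite{D90}.

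\end{document}
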